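\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{example}{Example}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fS{\mathfrak S}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\rank{\operatorname{rank}}
\def\Npr{N_{\mathrm{pr}}}
\def\Proof{\noindent\underline{Proof}\par\nopagebreak}

\begin{document}
\pagestyle{plain}

\title{Prime number theorem for matrices of given rank\\ and for conjugacy classes of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $n\times n$ matrices all of whose entries are primes of either sign.

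An asymptotic formula of Hardy--Littlewood type is proved for matrices of any rank $r$ with $2\le r<n$, in particular for singular matrices of every size $n\ge3$. An explicit closed subset is left out of the count; the formula is false without such a restriction.

For $n>4r^2$ the same formula is proved for square-zero matrices of rank $r$, and for every integral conjugacy class with minimal polynomial $(x-\lambda)g(x)$, where $g\ne x-\lambda$ is irreducible and $\rank(A-\lambda)=r\ge2$. Such a class has dimension less than $2rn$, while $n^2$ functions on it are required to be prime.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Dirichlet counted the integer points under the hyperbola $xy=T$ by observing that one of the two factors is at most $\sqrt T$. All dyadic ranges of the smaller factor contribute about equally, and this is the origin of the logarithm in his answer $T\log T$.

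Singular $3\times3$ matrices show the same picture. An integer matrix of rank two is a product
$$A=BP,\qquad B\in\ZZ^{3\times2},\quad P\in\ZZ^{2\times3},$$
where the columns of $B$ are a basis of the integer points in the image of $A$. For fixed $B$ the matrix $P$ runs through a lattice, and transposition exchanges the roles of the two factors. Summing over the sizes of $B$ one finds that the number of singular matrices of norm at most $T$ has order $T^6\log T$.

Let us now require all nine entries to be prime, as in
$$\begin{pmatrix}3&11&19\\5&17&31\\7&23&43\end{pmatrix}
=\begin{pmatrix}1&0\\1&1\\1&2\end{pmatrix}
\begin{pmatrix}3&11&19\\2&6&12\end{pmatrix}.$$
For this $B$ the columns of $A$ are three-term progressions of primes, and Vinogradov's method counts them. But any fixed $B$ accounts for a vanishing part of the total. A typical $B$ is as large as a power of $T$.

\vskip 2ex

We solve this counting problem for all sizes and all ranks $2\le r<n$, and also for a large family of conjugacy classes. If $N(T)$ is the number of matrices of norm at most $T$ in the set under consideration, and $\Npr(T)$ is the number of those with prime entries, then
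\begin{equation}\label{intro}
\Npr(T)\sim\fS\,\frac{N(T)}{(\log T)^{n^2}}
\end{equation}
whenever the product $\fS$ of the local densities is not zero. Both counts are taken outside an explicit closed subset. The precise statement is Theorem~\ref{main}.

\vskip 2ex

The systematic study of primes on orbits began with the affine sieve and the local-to-global conjectures of Bourgain, Gamburd and Sarnak \cite{BGS}. Nevo and Sarnak \cite[(1.4)]{NS} conjectured a formula of the shape (\ref{intro}) for matrices of fixed non-zero determinant. They proved an upper bound of the expected order and, for $n\ge3$, the Zariski density of prime matrices in the absence of a local obstruction. Horesh and Nevo \cite{HN} extended the density theorem to other hypersurfaces. Our theorem settles the counting problem for determinant zero and for the smaller ranks, and it gives the full asymptotic formula on a family of orbits of the adjoint action. It does not cover non-zero determinant, nor conjugacy classes other than those of Definition~\ref{sets}.

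Integer matrices of given rank were counted by Katznelson \cite{K1,K2}, whose summation over lattices we follow, and singular matrices with primitive rows by Wigman \cite{Wi}. For integer points on orbits see \cite{DRS,EMS}, and for the number of factorizations of a given matrix see \cite{BKOSW}.

The known asymptotic formulae for prime points do not apply to our sets. The circle method \cite{CM,DY} needs many variables compared with the degree and the number of the equations. The theorem of Green, Tao and Ziegler \cite{GT,GTZ} treats one linear space at a time. Linear spaces lying on a variety were used in \cite{BDLW} to produce prime points. Linear patterns of primes with an average over moduli or coefficients are studied in \cite{ST,GrT}. To our knowledge (\ref{intro}) has not been established before for any of the sets considered here.

\vskip 2ex

The geometric tool is the passage from $A-\lambda=BP$ to the smaller matrix $S=PB$. It was used by Kraft and Procesi \cite{KP}. Up to transposition it is the projection along an eigenspace, by which Babich \cite[Section 2]{Ba} fibres a conjugacy class over a Grassmannian and a smaller class, the fibres being open in affine spaces. We use this fibration over $\ZZ$. Symbolically,
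$$\sum_A=\sum_S\ \sum_B\ \sum_{P:\,PB=S}.$$

The analytic tool is Leng's estimate \cite{Le} for the $U^3$ norm of the von Mangoldt function. The rows of $B$ vary independently. For this reason the Fourier coefficients of the function ``the whole column $Bc$ is prime'' are governed, on average over $B$, by one row at a time, and the $U^3$ norm suffices however large $n$ is. The equation $PB=S$ is linear in the columns of $P$, so these Fourier coefficients are all that we need. The step where two short averages are merged into a long one is a simple case of concatenation in the sense of Tao and Ziegler \cite{TZ}.

\section{Definitions and notation}

An integer is called {\em prime} if its absolute value is a prime number. A matrix is {\em prime} if all its entries are. By $\|\cdot\|$ we denote the Euclidean norm of a vector or a matrix, and by $|\cdot|$ the largest absolute value of its entries. The symbol $\EE$ denotes an average.

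\begin{definition}\label{sets}
Fix integers $\lambda$ and $r\ge2$. Throughout, $\cX$ is a set of integer $n\times n$ matrices $A$ with $\rank(A-\lambda)=r$, of one of three kinds.
\begin{itemize}
\item[(R)] $n>r$, $\lambda=0$, and $\cX$ consists of all matrices of rank $r$.
\item[(N)] $n>4r^2$, and $\cX$ consists of all $A$ with $\rank(A-\lambda)=r$ and $(A-\lambda)^2=0$.
\item[(C)] $n>4r^2$, and $\cX$ is one $\SL_n(\ZZ)$-conjugacy class with minimal polynomial $(x-\lambda)g(x)$, where $g\ne x-\lambda$ is irreducible over $\QQ$.
\end{itemize}
\end{definition}

Put $d=nr$ in case (R) and $d=r(n-r)$ otherwise. Put $d'=\frac12r^2(1-1/\deg g)$ in case (C) and $d'=0$ otherwise. Let $D=d+d'$. In cases (N) and (C) the complex conjugacy class containing $\cX$ has dimension $2D$.

\begin{definition}
A matrix with $r$ rows or $r$ columns is {\em generic} if none of its $r\times r$ minors vanishes. A matrix $A\in\cX$ is {\em generic} if no $r\times r$ minor of $A-\lambda$ vanishes. By $N(T)$ we denote the number of generic $A\in\cX$ with $\|A\|\le T$, and by $\Npr(T)$ the number of prime ones among them.
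\end{definition}

\begin{note}
Some closed set has to be removed. There are $\gg(T/\log T)^{n^2-n}$ prime matrices of rank $n-1$ with two equal rows. This is more than the order $T^{n^2-n}(\log T)^{1-n^2}$ given by (\ref{intro}).
\end{note}

Let us define the local densities $\rho_p$. In case (C), $\rho_p$ is the proportion of matrices without zero entries in the reduction of $\cX$ modulo $p$. In the other cases choose $B\in\FF_p^{n\times r}$ of rank $r$ uniformly, and then $P\in\FF_p^{r\times n}$ uniformly, subject to $PB=0$ in case (N). Then $\rho_p$ is the probability that $\lambda+BP$ has no zero entry. Put
$$\fS=\prod_p\rho_p\,(1-1/p)^{-n^2}.$$
The set of transposed matrices $\cX^t$ is of the same kind as $\cX$, with the same $D$ and $\fS$.

The parameter $T$ is large, and
$$L=\log T,\qquad K=L^{n^2+2},\qquad Z=\exp(L^{1/5}).$$
Implied constants may depend on $\cX$. An estimate containing $L^{-M}$ is asserted for every fixed $M$, with a constant which depends on $M$ and is ineffective.

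\vskip 2ex

We use the following known results.

\smallskip
\noindent{\em Lattices.} A sublattice of $\ZZ^n$ is {\em primitive} if the quotient has no torsion. The number of primitive sublattices of covolume at most $h$ is $O(h^n)$, by Schmidt \cite{Sch}. If a lattice of rank $s$ and covolume $H$ contains $s$ independent vectors of length $O(\rho)$, and $\rho\ll Y$, then a convex set $\Omega$ of diameter $O(Y)$ in its span contains
\begin{equation}\label{convex}
\operatorname{vol}(\Omega)/H+O(\rho Y^{s-1}/H)
\end{equation}
lattice points. A semialgebraic set $\Omega\subset[-X,X]^s$ of bounded complexity, $X\ge1$, contains $m^{-s}\operatorname{vol}(\Omega)+O(X^{s-1})$ integer points of any class modulo $m$, by Davenport \cite{Da}.

\smallskip
\noindent{\em The upper bound sieve} \cite[Chapter 2]{HR}. Let $k$ non-constant, pairwise non-proportional linear polynomials have integer coefficients $O(T)$. Then they are simultaneously prime at
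\begin{equation}\label{sieve}
O_k\bigl(T^{1/5}(\log L)^kL^{-k}\bigr)
\end{equation}
of the integers in $[1,T^{1/5}]$.

\smallskip
\noindent{\em The fundamental lemma} \cite[Chapter 6]{IK}. Suppose that for squarefree $q$ a finite sequence $\cA$ of integers has $f(q)\#\cA+r_q$ terms divisible by $q$, where $f$ is multiplicative, $0\le f(p)<1$ and $f(p)\ll1/p$. Then for $R\ge w$ the number of terms with no prime factor below $w$ is
$$\#\cA\prod_{p<w}(1-f(p))\cdot\bigl(1+O(e^{-\log R/\log w})\bigr)+O\Bigl(\sum_{q\le R}|r_q|\Bigr).$$

\smallskip
\noindent{\em Uniformity of the primes.} Let $\Lambda(x)=\log|x|$ for prime $x$ and $\Lambda(x)=0$ otherwise. Given $N_0$, put $w=\exp((\log N_0)^{1/10})$. Let $\Lambda_w(x)=\prod_{p<w}(1-1/p)^{-1}$ if $x$ has no prime factor below $w$, and $\Lambda_w(x)=0$ otherwise; this is the model used in \cite{TT}. For a finitely supported real function $F$ on $\ZZ$ put $\partial_mF(x)=F(x)F(x+m)$ and
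$$\|F\|_{U^2}^4=\sum_{x,y,z}\partial_y\partial_zF(x),\qquad \|F\|_{U^3}^8=\sum_m\|\partial_mF\|_{U^2}^4 .$$
Leng \cite[Theorems 1 and 2]{Le}, building on \cite{TT}, proved that
\begin{equation}\label{leng}
\bigl\|(\Lambda-\Lambda_w)1_{[-N_0,N_0]}\bigr\|_{U^3}^8\ll_M N_0^4(\log N_0)^{-M}.
\end{equation}
His statement concerns $[1,N_0]$ and includes the prime powers. The form (\ref{leng}) follows by the triangle inequality.

For a vector or a matrix, $\Lambda$ and $\Lambda_w$ denote the products over all entries.

\section{Fibration over lattices}

For $A\in\cX$ let $E(A)$ be the lattice of integer points in the image of $A-\lambda$. An integer $n\times r$ matrix is {\em primitive} if its columns are a basis of a primitive lattice. If the columns of $B$ are a basis of $E(A)$, then
$$A=\lambda+BP$$
with a unique integer $r\times n$ matrix $P$. The matrix $A$ is generic exactly when $B$ and $P$ are. We denote the rows of $B$ by $b_i$, its columns by $\beta_l$, and the columns of $P$ by $c_j$, so that $a_{ij}=b_ic_j+\lambda\delta_{ij}$.

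The matrix $S=PB$ represents $A-\lambda$ on $E(A)$. Let $\cC$ be the set of all $S$ that occur. In case (N) we have $\cC=\{0\}$. In case (C) it is one $\GL_r(\ZZ)$-conjugacy class of non-singular matrices with irreducible minimal polynomial. In case (R) we adopt a convention instead: {\em $\cC$ consists of one symbol $S$, and all conditions involving $S$ are void.}

Let $\cN(B)$ be the lattice of all integer rows $u$ of length $n$ in case (R), and of those with $uB=0$ otherwise. For primitive $B$ the {\em fibre} $\{P: PB=S\}$ is a coset of the lattice $\cN(B)^r$, which has rank $d$.

A pair $(B,P)$ with $B$ primitive and $PB=S\in\cC$ is called {\em admissible} if we are in case (R) or (N), or if we are in case (C) and $\lambda+BP\in\cX$. Put $\Delta=|\det S|$ in case (C) and $\Delta=1$ otherwise.

\begin{lemma}\label{local}
Fix $S\in\cC$.

{\rm(i)} Admissibility depends only on $(B,P)$ modulo $\Delta$.

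{\rm(ii)} Let $q$ be squarefree. Among the classes of admissible pairs modulo $q\Delta$, the proportion of those for which $q$ divides the product of the entries of $\lambda+BP$ is $\prod_{p\mid q}(1-\rho_p)$.

{\rm(iii)} $\rho_p=1-n^2/p+O(p^{-2})$. Hence $\fS$ converges absolutely, and $\fS>0$ if and only if for each $p$ some matrix in $\cX$ has no entry divisible by $p$.
\end{lemma}

\Proof
(i) Only case (C) needs a proof. Let $(B,P)\equiv(B',P')$. The group $\SL_n(\ZZ)$ is transitive on primitive matrices, and the stabilizer of $B$ maps onto its stabilizer in $\SL_n(\ZZ/\Delta)$, as one sees by taking $B=\binom I0$. So $B'=\gamma B$ with $\gamma\equiv1$ modulo $\Delta$, and after conjugation by $\gamma$ we may assume $B'=B$. Then $Q=S^{-1}(P-P')$ is an integer matrix with $QB=0$, and
$$(1+BQ)\,BP\,(1+BQ)^{-1}=B(P-SQ)=BP'.$$

(ii) Let $B_0$ have rank $r$ modulo every prime dividing $m$, and let $P_0B_0\equiv S$ modulo $m$. Then $B_0$ lifts to a primitive $B$, because $\SL_n(\ZZ)\to\SL_n(\ZZ/m)$ is onto. Also $P_0$ lifts to a solution of $PB=S$, because $B$ has an integer left inverse. In cases (R) and (N) the assertion now follows from the Chinese remainder theorem. In case (C) the admissible classes form an $\SL_n(\ZZ)$-invariant set, which maps equivariantly onto the reduction of $\cX$ modulo $q$. The latter is one orbit of $\prod_{p\mid q}\SL_n(\FF_p)$, and the image of the uniform measure is uniform on it.

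(iii) Let $p\nmid\Delta$. By (i) and (ii), in all cases $\rho_p$ is computed by choosing $B$ of rank $r$ over $\FF_p$ and then $P$ with $PB=S$. Except with probability $O(p^{-2})$, no row of $B$ vanishes and no coordinate vector lies in the span of its columns. Then every $a_{ij}$ is a non-constant affine function on the fibre. Except with probability $O(p^{-1})$, the matrix $B$ is generic. Then any two rows of $B$ are independent, and so are any two coordinates on $\cN(B)$. In this case the linear parts of any two different entries are independent. So one entry vanishes with probability $1/p+O(p^{-2})$, two entries vanish with probability $O(p^{-2})$, and the formula follows. For the last assertion note that the lift of $P_0$ can be chosen of rank $r$.
\qed

\vskip 2ex

By Minkowski's reduction theory there is a semialgebraic cone $\cF$ of real $n\times r$ matrices which contains exactly one basis of each lattice of rank $r$, and on which
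$$\|\beta_1\|\le\dots\le\|\beta_r\|,\qquad \|Bx\|\asymp\max_l|x_l|\,\|\beta_l\|\quad(x\in\RR^r).$$
In particular the $\|\beta_l\|$ are comparable with the successive minima, and $H(B):=\det(B^tB)^{1/2}\asymp\prod\|\beta_l\|$.

\begin{definition}
Write $A=\lambda+BP$ with $B\in\cF$ primitive. The {\em shape} of $A$ is the sequence of powers of two $X_1\le\dots\le X_r$ with $X_l/2<\|\beta_l\|\le X_l$. The {\em scale} of $A$ is $X_r$, and its {\em skewness} is $\|\beta_r\|/\|\beta_1\|$.
\end{definition}

Our aim in this section is to bound the number of matrices of a given shape. Put $\delta=\prod_{k<l}X_l/X_k$. We begin with the number of possible $S$. The proof uses unfolding as in \cite{DRS}, together with a simple quantitative form of the non-divergence needed in \cite{EMS}.

\begin{lemma}\label{small}
The number of $S\in\cC$ with $|S_{kl}|\ll TX_l/X_k$ for all $k,l$ is $O(T^{d'}\delta X_1/X_r)$. The number of $S\in\cC$ with $\|S\|\le T$ is $\asymp T^{d'}$.
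\end{lemma}

\Proof
If $\cC$ has one element, this says only that $\delta\ge X_r/X_1$. So consider case (C) and fix $S_0\in\cC$. Then $F=\QQ[S_0]$ is a field and $\QQ^r\simeq F^s$, where $s=r/\deg g$. Let $G$ be the group of real $r\times r$ matrices of determinant $\pm1$, let $\Gamma=\GL_r(\ZZ)$, and let $G_0$, $\Gamma_0$ be the centralizers of $S_0$ in them. The space $G_0/\Gamma_0$ has finite volume, which we normalize to be $1$. We need two facts.

(a) {\em The set of $y\in G/G_0$ with $\|yS_0y^{-1}\|\le T$ has measure $\asymp T^{d'}$.}

Take a parabolic subalgebra whose diagonal blocks are the real primary components of $S_0$. By the Iwasawa decomposition, the invariant measure on the real class is the $\mathrm O(r)$-average of the product of the Lebesgue measure on the nilradical and the invariant measures on the classes of the blocks. A real eigenvalue gives a scalar block. The class of a block with a pair of complex eigenvalues is the space of complex structures $J$ on $\RR^{2s}$. In the polar coordinates of this symmetric space \cite{FJ} one has $\|J\|^2=\sum_{i\le s}(4x_i^2-2)$ with $x_i\ge1$, and the density is $\prod_{i<j}|x_i^2-x_j^2|\,dx$. So the ball of radius $T$ has measure $\asymp T^{s^2}$. The dimension of the nilradical plus $s^2$ for each complex pair is half the dimension of the class, that is $d'$.

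(b) {\em Uniformly in $y\in G$, the set of $h\in G_0/\Gamma_0$ for which $yh\ZZ^r$ has a non-zero vector of length at most $\varepsilon$ has measure $O(\varepsilon^r)$.}

For $s\ge2$ this follows from Siegel's mean value theorem over $F$ \cite{We}: the mean number of non-zero points of $h\ZZ^r$ in a set is a constant times the volume of that set. For $s=1$ identify $\RR^r$ with $F\otimes\RR$, so that $G_0$ is the set of elements of norm $\pm1$. Let $v(m)$ be the measure of $\{h\in G_0:m^{1/r}\|yh\|\le\varepsilon\}$. The measure in question is at most $\sum v(|\mathrm N\alpha|)$, the sum being over non-zero lattice vectors $\alpha$ modulo $\Gamma_0$. The function $v$ is non-increasing, and there are $O(m)$ such $\alpha$ with $|\mathrm N\alpha|\le m$. So the sum is $\ll\int_0^\infty v(m)\,dm$. This integral is a constant times the volume of $\{x:\|yx\|\le\varepsilon\}$, which proves (b).

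Let $\Psi(y)$ be the number of $S\in\cC$ with $\|ySy^{-1}\|\le T$. It is a function on $G/\Gamma$. For any function $\psi\ge0$ on this space,
$$\int_{G/\Gamma}\Psi\psi=\int_{\|yS_0y^{-1}\|\le T}\ \int_{G_0/\Gamma_0}\psi(yh)\,dh\,dy .$$
So the lattices with a non-zero vector of length at most $\varepsilon$ contribute $O(\varepsilon^rT^{d'})$ to $\int\Psi\asymp T^{d'}$. For a small fixed $\varepsilon$ the other lattices contribute $\gg T^{d'}$. They form a relatively compact set, and the lower bound of the lemma follows.

Let $y_0\in G$ be proportional to $\operatorname{diag}(X_1,\dots,X_r)$ and let $U$ be a fixed compact neighbourhood of $1$ in $G$. After multiplying $T$ by a constant, the first number in the lemma is at most $\Psi(y)$ for every $y\in Uy_0$. The set $y_0^{-1}U^{-1}Uy_0$ contains $O(\delta)$ integer matrices, so the image of $Uy_0$ in $G/\Gamma$ has measure $\gg1/\delta$. Each lattice in this image has a non-zero vector of length $O((X_1/X_r)^{1/r})$. This gives the first bound, and its case $X_l=1$ completes the second.
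\qed

\vskip 2ex

Next we bound the number of solutions of $PB=S$ in boxes with arbitrary sides.

\begin{lemma}\label{orth}
Let $s=2r$, $0\le j\le r$ and $V,X_1,\dots,X_j\ge1$. The number $G_j(V)$ of tuples $x,y_1,\dots,y_j\in\ZZ^s$ with $0<|x|\le V$, $|y_l|\le X_l$, $x\cdot y_l=0$ and $y_1,\dots,y_j$ independent is $O(V^{s-j}\prod_lX_l^{s-1})$. If $V\ge\max X_l$, the same is true with $x=0$ allowed.
\end{lemma}

\Proof
If $V\ge\max X_l$, the tuples with $x=0$ are within the bound because $s\ge2j$. For the others we use induction on $j$, the case $j=0$ being trivial. Let $X_j$ be the largest of the $X_l$.

Suppose that $V\le X_j$. The vector $x$ is one of $O(V/|x'|)$ multiples of a primitive $x'$. The lattice orthogonal to $x'$ has covolume $\|x'\|$ and contains $s-1$ independent vectors of length $O(|x'|)$. By (\ref{convex}) there are $O(X_j^{s-1}/|x'|)$ choices of $y_j$. Summing over powers of two $V'\le2V$ we get
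$$G_j(V)\ll X_j^{s-1}V\sum_{V'}V'^{-2}G_{j-1}(V')\ll V^{s-j}\prod_lX_l^{s-1},$$
since $s-j-1>0$.

Suppose that $V>X_j$. For fixed $y_l$ the vectors $x$ lie in a lattice of rank $s-j$. The number of its points with $|x|\le V$ is $O((V/X_j)^{s-j})$ times the number with $|x|\le X_j$, zero included. This reduces us to $V=X_j$.
\qed

\begin{lemma}\label{pairs}
Let $X_l,Y_l\ge1$ and let $S'$ be any $r\times r$ matrix. Consider pairs $B\in\ZZ^{k\times r}$, $P\in\ZZ^{r\times k}$ with $PB=S'$, in which the entries of the $l$-th column of $B$ are bounded by $X_l$ and those of the $l$-th row of $P$ by $Y_l$. Uniformly in $S'$ there are $O(\prod_l(X_lY_l)^{k-r})$ such pairs in each of two situations:

{\rm(i)} $k\ge4r^2$, and $B$ and $P$ are required to be generic;

{\rm(ii)} $k\ge2r^2$, $\max X_l\le\min Y_l$, and $B$ is required to be generic.
\end{lemma}

\Proof
List the columns of $B$ and the rows of $P$ together, in increasing order of their bounds. In (ii) put the columns of $B$ first. The {\em predecessors} of a vector $x$ are the earlier vectors that belong to the other matrix. Each of the $r^2$ equations prescribes the scalar product of a vector with one of its predecessors.

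To each $x$ that has predecessors assign a set $I_x$ of $2r$ indices, these sets being disjoint. Call the coordinates of $x$ outside $I_x$ {\em free}; a vector without predecessors has only free coordinates. Fix all free coordinates, and choose the others in the order of the list. Let $x$ have bound $V$ and predecessors $y_1,\dots,y_j$. Taking differences of solutions we see that the number of choices for $x|_{I_x}$ is at most
$$\nu_x=\#\{x'\in\ZZ^{2r}:\ |x'|\le2V,\ \ x'\cdot y_l|_{I_x}=0\text{ for all }l\}.$$
The number $\nu_x$ depends only on the vectors $y_l|_{I_x}$. They consist of free coordinates, and by genericity they are independent. Different $x$ involve disjoint sets of free coordinates. So the sum of $\prod_x\nu_x$ over the free coordinates splits into a product, and Lemma~\ref{orth} applies to each factor. Compared with the size of the whole box, each equation saves the product of the bounds of its two vectors. The total saving is $\prod_l(X_lY_l)^r$.
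\qed

\begin{proposition}\label{shape}
The number of generic $A\in\cX$ with $\|A-\lambda\|\le T$ and shape $X_1,\dots,X_r$ is $O(T^DX_1/X_r)$, and it is zero unless $X_r\ll T$. In case (R) genericity is not needed.
\end{proposition}

\Proof
The $l$-th row of $P$ is non-zero and has length $O(T/X_l)$. So $X_r\ll T$. There are $\gg\delta$ integer upper unitriangular matrices $\gamma$ with $|\gamma_{kl}|\le X_l/X_k$. For each of them $A-\lambda=(B\gamma)(\gamma^{-1}P)$, the columns of $B\gamma$ have lengths $O(X_l)$, and the rows of $\gamma^{-1}P$ have lengths $O(T/X_l)$. So it suffices to count all factorizations with these bounds and to divide by $\delta$.

In case (R) there are $O(T^{nr})$ of them. In the other cases $|S_{kl}|\ll TX_l/X_k$. By Lemma~\ref{small} there are $O(T^{d'}\delta X_1/X_r)$ choices of $S$, and by Lemma~\ref{pairs}(i) each gives $O(T^d)$ pairs.
\qed

\vskip 2ex

Finally we show that most fibres are fine lattices. Given $X\ge1$, call an integer matrix $B$ of rank $r$ with $|B|\le X$ {\em good} if the vectors of length at most $X^{1/2}$ in $\cN(B)$ span $\cN(B)\otimes\QQ$. In case (R) every $B$ is good.

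\begin{lemma}\label{good}
{\rm(i)} Let $k>r$ and $Q\ge1$. The number of $B\in\ZZ^{k\times r}$ of rank $r$ with $|B|\le X$, whose columns lie in a primitive lattice of rank $r$ and covolume $O(X^r/Q)$, is $O(X^{kr}/Q)$.

{\rm(ii)} In cases (N) and (C), all but $O(X^{d-1/2})$ of the matrices $B\in\ZZ^{n\times r}$ of rank $r$ with $|B|\le X$ are good.
\end{lemma}

\Proof
Consider primitive lattices in $\ZZ^k$ of rank $s$ and covolume $H\le h$ which contain $s$ independent vectors of length $O(X)$. By (\ref{convex}) each contains the columns of $O((X^s/H)^r)$ matrices $B$. By Schmidt's bound all of them together account for
\begin{equation}\label{schm}
O(X^{rs}h^{k-r})
\end{equation}
matrices. Taking $s=r$ we get (i).

The lattice dual to $\cN(B)$ is the projection of $\ZZ^n$ to the orthogonal complement of the columns of $B$. If $B$ is not good, then by the transference theorem this lattice has a non-zero vector of length $O(X^{-1/2})$. Lift it to $z\in\ZZ^n$. Subtracting an integer combination of the columns of $B$ we may assume $|z|\ll X$. Apply (\ref{schm}) to the primitive lattice determined by $B$ and $z$, with $k=n$, $s=r+1$ and $h\ll X^{r-1/2}$. The resulting exponent of $X$ is $nr+r-(n-r)/2$. It is at most $d-1/2$, because $n>4r^2$.
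\qed

\section{Primes on the fibres}

The {\em block of scale $X$} is the set of generic $A\in\cX$ with $\|A-\lambda\|\le T$, of scale $X$ and of skewness at most $K$. For such $A$ we have
$$|B|\le X,\qquad |P|\le Y:=CTK/X,$$
with a constant $C\ge1$. By Lemma~\ref{small} only $O((TK)^{d'})$ matrices $S$ occur. The {\em core} is the union of the blocks with
\begin{equation}\label{core}
Z\le X\le T^{1/2}/Z .
\end{equation}
In the next two subsections $X$ satisfies (\ref{core}), so that $Y\ge Z^2X$. We take $N_0=\lceil10rXY\rceil$ in the definition of $w$. It does not depend on $X$.

\subsection{Auxiliary Fourier estimate}

Let $e_j$ be the $j$-th coordinate vector. For $c\in\ZZ^r$ put
$$G_{B,j}(c)=\Lambda(Bc+\lambda e_j)-\Lambda_w(Bc+\lambda e_j),$$
$$\Phi_j(B)=Y^{-r}\sup_{\xi\in\RR^r}\Bigl|\sum_{|c|\le Y}G_{B,j}(c)e^{2\pi i\xi\cdot c}\Bigr| .$$

\begin{proposition}\label{fourier}
The average of $\Phi_j(B)^4$ over all integer $n\times r$ matrices with $|B|\le X$ is $O(L^{-M})$.
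\end{proposition}

\Proof
Let $\Pi$ be the set of parallelograms $c_\omega=c+\omega_1h+\omega_2k$, $\omega\in\{0,1\}^2$, with all vertices in $[-Y,Y]^r\cap\ZZ^r$. The supremum of a trigonometric polynomial of degree $Y$ in $r$ variables is $O(Y^{r/4})$ times its $L^4$ norm. Therefore
$$\Phi_j(B)^4\ll\EE_\Pi\prod_\omega G_{B,j}(c_\omega).$$
Put $\Lambda^1=\Lambda$ and $\Lambda^0=\Lambda_w$. As the rows of $B$ are independent, the average of the right side is
$$\EE_\Pi\sum_{\sigma\in\{0,1\}^4}(-1)^{\sum\sigma_\omega}\prod_{i=1}^nm_i^\sigma,\qquad
m_i^\sigma=\EE_{|b|\le X}\prod_\omega\Lambda^{\sigma_\omega}(bc_\omega+\lambda\delta_{ij}).$$
The signs add up to zero and $m_i^\sigma\ll L^4$. So it is enough to show that $\EE_\Pi|m_i^\sigma-m_i^0|^2\ll L^{-M}$. After telescoping we have to prove the same bound for
$$W=\EE_{b,b'}\,\EE_\Pi\prod_\omega F_\omega(bc_\omega)F_\omega(b'c_\omega).$$
Here the functions $F_\omega$ are $O(L)$ and supported in an interval of length $2N_0$, and one of them is a translate of $f=(\Lambda-\Lambda_w)1_{[-N_0,N_0]}$.

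Let $\eta$ be a large negative power of $L$, and let $H_0=\lfloor\eta Y/X\rfloor$, so that $H_0\ge Z$. Denote the coordinates of $b,b'$ by upper indices and put
$$v=(b'^{(2)},-b'^{(1)},0,\dots,0)^t,\qquad q=bv .$$
Then $b'v=0$. Translation by $tv$, $1\le t\le H_0$, changes only a proportion $O(\eta)$ of $\Pi$, and it does not change the factors containing $b'$. Hence
$$W\ll\eta L^8+L^4\,\EE_{b,b'}\,\EE_{|c|,|h|,|k|\le2Y}\Bigl|\EE_t\prod_\omega F_\omega(bc_\omega+tq)\Bigr| .$$
All $b$ except a proportion $O(\eta)$ satisfy $|b^{(1)}|\ge\eta X$ and $\gcd(b^{(1)},b^{(2)})\le1/\eta$. For such $b$, the integer points on a line $b^{(1)}x_1+b^{(2)}x_2=\mathrm{const}$ are at least $\eta^2X$ apart. So each of $x=bc$, $y=bh$, $z=bk$ takes any value with probability $O(\eta^{-2}N_0^{-1})$, and $q$ takes any value with probability $O(\eta^{-2}X^{-2})$. For fixed $b$ these four variables are independent. Thus $W\ll\eta L^8+\eta^{-8}L^4W'$, where
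$$W'=\EE_{|q|\le2X^2}\,\EE_{|x|,|y|,|z|\le N_0}\Bigl|\EE_t\prod_\omega F_\omega(x+\omega_1y+\omega_2z+tq)\Bigr| .$$
Apply the Cauchy--Schwarz inequality, extend the sum to all $x,y,z\in\ZZ$, and then apply the Gowers--Cauchy--Schwarz inequality. We get
$$W'^2\ll L^6\,\EE_{q,t,t'}\,\varphi(q(t-t')),\qquad \varphi(m)=N_0^{-3/4}\|\partial_mf\|_{U^2}.$$
The product $q(t-t')$ is zero with probability $O(1/Z)$, and $\varphi(0)\ll L^2$. It takes a value $m\ne0$ with probability $O(\tau(|m|)/(\eta N_0))$, where $\tau$ is the divisor function. By (\ref{leng}) we have $\sum_m\varphi(m)^4\ll N_0L^{-M'}$ for every $M'$. H\"older's inequality and the bound for the second moment of $\tau$ give
$$W'^2\ll L^8Z^{-1}+\eta^{-1}L^{O(1)-M'/4}.$$
It remains to choose first $\eta$ and then $M'$.
\qed

\subsection{Counting in one block}

Fix $S\in\cC$. Let $\Omega$ be the set of $B\in\cF$ with $X/2<\|\beta_r\|\le X$ and $\|\beta_r\|\le K\|\beta_1\|$. Let $\cA$ be the set of admissible pairs with $PB=S$ and $\|BP\|\le T$, in which $B\in\Omega$ is generic and good.

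\begin{proposition}\label{block}
Uniformly in $S$ and in $X$ satisfying {\rm(\ref{core})},
$$\sum_{(B,P)\in\cA}\Lambda(\lambda+BP)=\fS\,\#\cA+O(T^dL^{-M}).$$
There is a constant $c_0>0$ such that $\#\cA\gg T^d$ whenever $\|S\|\le c_0T$.
\end{proposition}

\Proof
{\em Integer points on a fibre.} Let $P_*=0$ in case (R) and $P_*=S(B^tB)^{-1}B^t$ otherwise. On the fibre we have $\|BP\|^2=\|BP_*\|^2+\|B(P-P_*)\|^2$. For primitive $B$ the covolume of $\cN(B)$ is $1$ in case (R) and $H(B)$ otherwise. So in all cases the volume of the ellipsoid $\|BP\|\le t$ in the real fibre, divided by the covolume of $\cN(B)^r$, is
$$V(B,t)=v_d\,\bigl(t^2-\|BP_*\|^2\bigr)_+^{d/2}H(B)^{-n},$$
where $v_d$ is the volume of the unit ball. For $B\in\Omega$ and $t\le2T$ this is $\ll K^{nr}T^dX^{-nr}$. Let $B\in\Omega$ be primitive and good, and let $m\le X^{1/2}$. By (\ref{convex}) each coset of $m\cN(B)^r$ in the fibre has
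\begin{equation}\label{fibre}
m^{-d}V(B,t)+O(K^{O(1)}T^dX^{-nr-1/2})
\end{equation}
points with $\|BP\|\le t$. In particular $\#\cA\ll K^{O(1)}T^d$.

\smallskip
{\em Passage from $\Lambda$ to $\Lambda_w$.} Let $\eta$ be a large negative power of $L$, and cut $[-Y,Y]^{r\times n}$ into $L^{O(1)}$ boxes with sides at most $\eta Y$. On a box that meets the boundary $\|BP\|=T$ we have $\|BP\|=T(1+O(\eta K))$. By (\ref{fibre}) such boxes contain, for all $B$ together, $\ll(\eta+X^{-1/2})K^{O(1)}T^d$ points of the fibres. They can be discarded.

Split the other boxes into classes modulo $\Delta$, using Lemma~\ref{local}(i), and replace $\Lambda$ by $\Lambda_w$ in one column after another. For each $B$ the error consists of $L^{O(1)}$ sums
$$\Sigma=\sum_{c_1b_1+\dots+c_nb_n=S}F_1(c_1)\cdots F_n(c_n).$$
Here every $F_i$ is $O(L^n)$ and supported in $[-Y,Y]^r$, and one of them, $F_j$, is the restriction of $G_{B,j}$ to a product of arithmetic progressions. The Fourier transform of the indicator of such a progression has $L^1$ norm $O(L)$. Hence $|\widehat F_j|\ll L^rY^r\Phi_j(B)$ everywhere.

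In case (R) there is no equation, and $|\Sigma|\ll L^{O(1)}Y^d\Phi_j(B)$. In the other cases
$$|\Sigma|\le\int_{[0,1]^{r\times r}}\prod_i|\widehat F_i(b_i\Theta)|\,d\Theta .$$
Split the indices other than $j$ into two sets $I,I'$ with at least $2r^2$ elements each. Let $\nu_I(B)$ be the number of solutions of $\sum_{i\in I}c_ib_i=0$ with $|c_i|\le2Y$. By Parseval's identity the integral of $\prod_{i\in I}|\widehat F_i(b_i\Theta)|^2$ is $\ll L^{O(1)}Y^{r\#I}\nu_I(B)$. So
$$|\Sigma|\ll L^{O(1)}Y^{r+r(n-1)/2}\,\Phi_j(B)\,\bigl(\nu_I(B)\nu_{I'}(B)\bigr)^{1/2}.$$
The two factors $\nu$ depend on disjoint sets of rows of $B$. By Lemma~\ref{pairs}(ii) the sum of their product over generic $B$ is $\ll X^r(XY)^{r(n-1-2r)}$. Now sum over $B$, using the Cauchy--Schwarz inequality and Proposition~\ref{fourier}. In all three cases the total error is $O((XY)^dL^{-M})$ for every $M$, and so it is $O(T^dL^{-M})$ for every $M$.

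\smallskip
{\em Distribution in residue classes.} Let $m\le X^{1/2}$ be a multiple of $\Delta$, and fix an admissible class $(B_0,P_0)$ modulo $m$. For each primitive $B\equiv B_0$, the points $P\equiv P_0$ of the fibre form one coset of $m\cN(B)^r$. Only $O(X^{nr-1/2})$ matrices $B\in\Omega$ fail to be generic and good. So by (\ref{fibre}) the number of pairs of $\cA$ in our class is
$$m^{-d}\sum V(B,T)+O(K^{O(1)}T^dX^{-1/2}),$$
the sum being over all primitive $B\in\Omega$ with $B\equiv B_0$.

Let $\gamma(B)$ be the greatest common divisor of the $r\times r$ minors. Detect primitivity by $\sum_{l\mid\gamma(B)}\mu(l)$; only $l$ prime to $m$ occur. Keep the terms with $l\le Q:=X^{1/(2nr+2)}$. This changes the weight of $B$ by $O(X^\varepsilon)$, and only if $\gamma(B)>Q$. By Lemma~\ref{good}(i) there are $O(X^{nr}/Q)$ such $B$. For each remaining $l$ we have to sum over at most $l^{nr}$ classes modulo $lm$. Apply Davenport's theorem to the sets $\{B\in\Omega:V(B,T)>v\}$ and integrate over $v$. We find that our class contains
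\begin{equation}\label{class}
m^{-d-nr}\sum_{l\le Q,\ (l,m)=1}\mu(l)\vartheta(l)\int_\Omega V(B,T)\,dB+O(T^dX^{-c})
\end{equation}
pairs, with a constant $c>0$. Here $\vartheta(l)$ is the proportion of matrices $B$ modulo $l$ with $l\mid\gamma(B)$. The main term does not depend on the class.

The function $\vartheta$ is multiplicative, $\vartheta(p)<1$ and $\vartheta(p)\ll p^{-2}$. So the sum in (\ref{class}) is $\gg1$. On the part of $\Omega$ where $\|\beta_r\|\le2\|\beta_1\|$ we have $\|BP_*\|\ll\|S\|$, and this part has volume $\asymp X^{nr}$. Taking $m=\Delta$ we get the second assertion of the proposition.

\smallskip
{\em The sum of $\Lambda_w$.} If some $\rho_p$ is zero, then for large $T$ both this sum and $\fS$ vanish. Otherwise take $m=q\Delta$ with $q$ squarefree. By (\ref{class}) and Lemma~\ref{local}(ii), the product of the entries of $\lambda+BP$ is divisible by $q$ for
$$\#\cA\prod_{p\mid q}(1-\rho_p)+O(q^{2nr}T^dX^{-c})$$
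pairs of $\cA$. Apply the fundamental lemma with $R$ a small power of $X$. Since $\log R/\log w\gg L^{1/10}$, we get
$$\sum_{\cA}\Lambda_w(\lambda+BP)=\#\cA\prod_{p<w}\rho_p(1-1/p)^{-n^2}+O(T^dL^{-M}).$$
By Lemma~\ref{local}(iii) the product is $\fS+O(1/w)$.
\qed

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $\cX$ be any of the sets {\rm(R)}, {\rm(N)}, {\rm(C)} of Definition~\ref{sets}. Then, as $T\to\infty$, we have $N(T)\asymp T^D\log T$ and
$$\Npr(T)=\Bigl(\fS+O\bigl((\log T)^{-3/4}\bigr)\Bigr)\frac{N(T)}{(\log T)^{n^2}} .$$
The constant $\fS$ is positive if and only if for every prime $p$ some matrix in $\cX$ has no entry divisible by $p$.
\end{theorem}

The blocks outside the core are controlled by the following lemma.

\begin{lemma}\label{edge}
A block of scale $X\ll(TK)^{1/2}$ contains $O(T^D(\log L)^{n^2}L^{-n^2})$ prime matrices.
\end{lemma}

\noindent\underline{Proof of the lemma}

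We may assume that $\cN(B)\otimes\QQ$ has a basis $u_1,u_2,\dots$ of integer vectors of length at most $T^{0.26}$, which we fix for each $B$. For $X\le Z$ it is provided by Cramer's rule. For $X>Z$ it exists if $B$ is good. A fibre has $O(Y^d)$ points with $|P|\le Y$, so by Lemma~\ref{good}(ii) the other $B$ give only $O(Z^{-1/2}(TK)^D)$ matrices.

Let $A=\lambda+BP$ be a prime matrix of the block. For $v\in\ZZ^r$ and $u=\sum m_\nu u_\nu$ consider the line $P+t\Delta vu$ in the fibre. The entries along it are $a_{ij}+t\Delta(b_iv)u^{(j)}$. Call $(v,u)$ {\em suitable} for $A$ if these $n^2$ polynomials in $t$ are non-constant and pairwise non-proportional. As $B$ is generic, the bilinear forms $(b_iv)u^{(j)}$ are non-zero and pairwise non-proportional. Also $a_{ij}\ne0$. So the unsuitable $(v,m_1,m_2,\dots)$ lie on a hypersurface of bounded degree, and some suitable direction has $v$ and all $m_\nu$ bounded.

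For each $B$, each $S$ and each of these boundedly many directions, cut the fibre into progressions of $\lfloor T^{1/5}\rfloor$ terms with difference $\Delta vu$. Consider a progression containing a matrix of the block for which the direction is suitable. By (\ref{sieve}) the proportion of prime matrices in it is $O((\log L)^{n^2}L^{-n^2})$. All its terms are admissible, and all but $O(1)$ of them are generic. They satisfy $\|A-\lambda\|\le2T$, since $T^{1/5}XT^{0.26}=o(T)$. By Proposition~\ref{shape}, summed over the shapes with $X_r=X$, all these progressions together have $O(T^D)$ terms.
\qed

\vskip 2ex

\noindent\underline{Proof of the theorem}

The last assertion is Lemma~\ref{local}(iii). The difference $\|A\|^2-\|A-\lambda\|^2$ is constant on $\cX$, so we may count the generic $A$ with $\|A-\lambda\|\le T$. Call a set of such matrices {\em negligible} if it has $O(T^DL^{1/4})$ elements, of which $O(T^DL^{1/4-n^2})$ are prime.

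There are $O(L(m+1)^r)$ possible shapes with $X_r/X_1=2^m$. So Proposition~\ref{shape} gives $N(T)\ll T^DL$. It also shows that the matrices of skewness greater than $K$ number $O(T^DLK^{-1}(\log K)^r)$. They form a negligible set.

Consider a block of the core and fix $S$. Among the pairs with $B$ generic, $|B|\le X$, $|P|\le Y$ and $PB=S$, call {\em exceptional} those for which one of the following holds:
\begin{itemize}
\item[(1)] $B$ is not good;
\item[(2)] $P$ is not generic;
\item[(3)] some entry of $A=\lambda+BP$ has absolute value at most $T/Z$;
\item[(4)] $A$ is a generic element of $\cX$ and the scale of $A^t$ is at most $T^{1/2}/Z$.
\end{itemize}
We claim that there are $O(Z^{-1/2}(TK)^d)$ exceptional pairs. For (1) this follows from Lemma~\ref{good}(ii). For the other conditions let $J$ be a set of $r+1$ indices, and restrict $(b_i,c_i)_{i\in J}$ to a subset of density $\varepsilon$ in its box. Then only $O(\varepsilon(XY)^d)$ pairs remain. In case (R) this is obvious, and otherwise it follows from Lemma~\ref{pairs}(ii) applied to the indices outside $J$.

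The vanishing of a given minor of $P$ is such a restriction, with $\varepsilon\ll1/Y$. In (3), either the first coordinate of $b_i$ is at most $XZ^{-1/2}$ in absolute value, or the other variables confine the first coordinate of $c_j$ to an interval of length $O(YZ^{-1/2})$. So $\varepsilon\ll Z^{-1/2}$. In (4), the matrix $(c_i)_{i\in J}$ has rank $r$. Its row space is spanned by the restrictions to $J$ of the reduced basis of $E(A^t)$, and these have length at most $Y/Z$. Lemma~\ref{good}(i) with $k=r+1$ gives $\varepsilon\ll Z^{-r}$. The claim is proved.

Up to exceptional pairs, a block is the union of the sets $\cA$ of Proposition~\ref{block} over $O((TK)^{d'})$ values of $S$. A prime matrix which is not exceptional has $\Lambda(A)=L^{n^2}(1+O(L^{-4/5}))$. Summing over $S$ and $X$ we obtain for the core $\cY$
\begin{equation}\label{final}
L^{n^2}\,\#\{A\in\cY:A\text{ is prime}\}=\fS\,\#\cY+O(T^DL^{1/5}).
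\end{equation}
The core has $\gg L$ blocks. By Lemma~\ref{small} and the second part of Proposition~\ref{block}, each has $\gg T^D$ elements. Hence $N(T)\asymp T^DL$.

Let $\cY'$ be the set of $A$ for which $A^t$ lies in the core of $\cX^t$. Formula (\ref{final}) holds for $\cY'$ as well. The intersection $\cY\cap\cY'$ is negligible by the estimate for (4).

It remains to consider $A$ outside $\cY\cup\cY'$ such that both $A$ and $A^t$ have skewness at most $K$. Let $X$ be the scale of $A$. The rows of $P$ are $r$ independent vectors of $E(A^t)$ of length $O(TK/X)$, so the scale of $A^t$ is $O(TK/X)$. Thus one of $A$, $A^t$ lies in a block of scale $O((TK)^{1/2})$ which does not satisfy (\ref{core}). There are $O(\log Z)=O(L^{1/5})$ such blocks. By Proposition~\ref{shape} and Lemma~\ref{edge} their union is negligible.

Adding the formulae (\ref{final}) for $\cY$ and $\cY'$ we get
$$L^{n^2}\Npr(T)=\fS N(T)+O(T^DL^{1/4}),$$
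which is the assertion of the theorem.
\qed

\section{Examples}

\begin{example}
Matrices of rank $r$, $2\le r<n$.
\end{example}

The matrix of ones has the form $BP$ modulo every $p$, so $\fS>0$. The non-generic integer matrices are few. Indeed, for skewness at most $K$ and scale $Z\le X\le T/Z$, only a proportion $O(1/Z)$ of the pairs with $|B|\le X$, $|P|\le Y$ is non-generic. By Proposition~\ref{shape} all other shapes give $O(T^{nr}\log Z)$ matrices. By Katznelson's theorem \cite{K1,K2}, the number of all integer matrices of rank $r$ with $\|A\|\le T$ is asymptotic to $c_{n,r}T^{nr}\log T$, where $c_{n,r}>0$. Hence
$$\Npr(T)\sim c_{n,r}\,\fS\,\frac{T^{nr}}{(\log T)^{n^2-1}} .$$

\begin{example}
Singular $3\times3$ matrices.
\end{example}

Here $c_{3,2}=2\pi^4/(3\zeta(3))$. There are $p^2+p+1$ planes in $\FF_p^3$. For $(p-1)^2$ of them the equation has three non-zero coefficients, and each such plane has $(p-1)(p-2)$ points without zero coordinates. For $3(p-1)$ of them it has two, and there are $(p-1)^2$ such points. The coordinate planes have none. We get
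$$\Npr(T)\sim\frac{2\pi^4}{3\zeta(3)}\prod_p\frac{p^3\bigl((p-2)^3+3(p-1)^2\bigr)}{(p-1)^4(p^2+p+1)}\cdot\frac{T^6}{(\log T)^8}.$$

\begin{example}\label{sq}
Matrices of rank $r\ge2$ with $A^2=0$, $n>4r^2$.
\end{example}

Unless $p=2$ and $n$ is odd, there is a row $u\in\FF_p^n$ with non-zero entries whose sum is zero. Take $B$ of rank $r$ with $uB=0$ and with first column consisting of ones. Let $P$ have first row $u$ and the other rows zero. Then $PB=0$ and $BP$ has no zero entry. For odd $n$ the square of a matrix with odd entries is not zero. So $\fS>0$ exactly when $n$ is even, and then
$$\Npr(T)\asymp T^{r(n-r)}(\log T)^{1-n^2}.$$

\begin{example}
Prescribed algebraic eigenvalues.
\end{example}

Let $\theta\ne0$ be an algebraic integer and let $g$ be the minimal polynomial of $2\theta$. Let $r\ge2$ be a multiple of $\deg g$, and let $n>4r^2$ be even. We show that some class of rank $r$ with minimal polynomial $xg(x)$ has $\fS>0$. Choose an integer $r\times r$ matrix $S$ with even entries and minimal polynomial $g$.

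For each $p$ there is a solution of $PB=S$ over $\FF_p$ with $\rank B=r$ and with no zero entry in $BP$. For $p=2$ take the pair from Example~\ref{sq}. For odd $p$ choose a basis $b^1,\dots,b^r$ of $\FF_p^r$ consisting of rows with entries $\pm1$. The products $e_lb^k$ form a basis of the $r\times r$ matrices. Distribute the indices $i$ among the pairs $(k,l)$, at least two for each pair, and put $b_i=b^k$, $c_i=s_ie_l$ with $s_i\ne0$. For every $m\ge2$, each element of $\FF_p$ is a sum of $m$ non-zero elements. So the $s_i$ can be chosen with $\sum c_ib_i=S$, and all $b_ic_j$ are non-zero.

Lift the solutions for $p\mid\Delta$ to one integer pair with $B$ primitive and $PB=S$, and let $\cX$ be the class of $BP$. Then $\rho_p>0$ for $p\mid\Delta$ by construction, and for the other $p$ by Lemma~\ref{local}. For this class
$$\Npr(T)\asymp T^{\,r(n-r)+\frac12r^2(1-1/\deg g)}(\log T)^{1-n^2}.$$
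For $\theta=1$ these are prime solutions of $A^2=2A$.

\end{document}
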